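# Black hole wavefunctions beyond minisuperspace

Claude

*Autonomous unpublished manuscript*

**Abstract.** We calculate the Hartle-Hawking wavefunction of a two-sided AdS black hole as a functional of the geometry of a bulk slice, to quadratic order in deformations with no symmetry. The slice carries the mixed boundary condition that Chua and Hartman used to define microcanonical states. This condition is not elliptic. We show that its linearization around the static wedge saddle nevertheless has a unique solution, in every dimension $D\ge4$ and at every energy and temperature, because the degenerate modes obey radial heat equations. The wavefunction is an explicit Gaussian whose peak is the minisuperspace answer. The argument includes a proof that scalar-type gravitational perturbations of AdS-Schwarzschild have positive energy in all dimensions. For rotating black holes we express the modulus of the wavefunction through the canonical energy, and evaluate it for BTZ.

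## 1 Introduction

A Euclidean path integral whose asymptotic boundary is a sphere times an interval of length $\beta/2$ prepares the Hartle-Hawking state $|\Psi_{\beta/2}\rangle$, the bulk dual of the thermofield double [1]. Chua and Hartman [2] defined states $|E,J_I\rangle$ by a mixed boundary condition on a bulk slice $\Sigma$ and found

$$\langle E,J_I|\Psi_{\beta/2}\rangle\approx e^{S(E,J_I)/2-\beta E/2}.\tag{1.1}$$

Their saddle is a wedge of the eternal black hole. It is bounded by the two halves $\Sigma_\pm$ of the slice, which meet in a corner at the horizon. This is a minisuperspace result, since the data on $\Sigma$ are those of a stationary black hole. Whether the construction can accommodate fluctuations was left open in [2].

Here we let the data on $\Sigma$ vary. For Einstein gravity in AdS$_D$ with $D\ge4$, and for all $E>0$ and $\beta>0$, we show that the linearized problem around the static wedge has exactly one solution up to gauge transformations. To quadratic order in the data, the wavefunction is

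$$\Psi_{\beta/2}(E;\varphi)\approx\exp\Big[\frac S2-\frac{\beta E}2-\big\langle\varphi_e,\omega\tanh\tfrac{\beta\omega}4\,\varphi_e\big\rangle-\big\langle\varphi_o,\omega\coth\tfrac{\beta\omega}4\,\varphi_o\big\rangle\Big].\tag{1.2}$$

The label $E$ specifies the horizon area. The variables $\varphi_{e,o}=\frac12(\varphi_+\pm\varphi_-)$ are built from explicit linear functionals $\varphi_\pm$ of the data on $\Sigma_\pm$, and $\omega^2$ is an explicit radial operator. We prove that $\omega^2$ is positive, apart from a zero frequency for rigid rotations. Thus (1.1) is the peak of the wavefunction at fixed area. This holds for small black holes too, and for wedges of any opening angle.

Around a rotating wedge the linearized solution $X(\tau)$ is complex, and we find

$$|\Psi_{\beta/2}|\approx\exp\Big[\frac{S(E,J_I)}2-\frac{\beta E}2-\int_0^{\beta/2}d\tau\,\big(\mathcal E(\mathrm{Re}\,X)+\mathcal E(\mathrm{Im}\,X)\big)\Big],\tag{1.3}$$

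where $\mathcal E$ is the Lorentzian canonical energy. If $\mathcal E$ is positive, the wedge therefore has no physical zero modes at any $\beta$, and (1.1) is again the peak. For rotating BTZ we also show that the solution exists and evaluate (1.3).

Throughout, $\approx$ means $e^{-I}$ with the on-shell action expanded to second order. We do not calculate the one-loop prefactor, prove nonlinear existence, or exclude distant saddles. At finite rotation in $D\ge4$ we prove neither existence of the linearized solution nor positivity of $\mathcal E$.

### 1.1 Comparison to the literature

Wedge wavefunctions were first calculated in JT gravity [3]. In three dimensions, Chua and Jiang [4] obtained an exact wavefunction in a basis of Ishibashi states. Neither theory has propagating gravitons. Kastikainen and Svesko [5] extended the corner method to Lovelock gravity in order to calculate entropies. Our corner conditions allow the fractional powers familiar from fixed-area states [6].

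The closest precursor of (1.2) is the no-boundary wavefunction of Barvinsky, Frolov and Zelnikov [7]. It is a Gaussian in physical variables on half of the smooth asymptotically flat instanton, so $\beta$ is tied to the mass. The oscillator form of (1.2) is expected from their work. What we add is the solution of the metric boundary value problem, including the corner, the map from slice data to oscillators, and the sign of the exponent.

Dirichlet conditions in gravity are not elliptic [8]. Draper, Karydas and Zhang [9] showed the same for the Brown-York microcanonical conditions [10], which include the rotating boundary condition of [2]. The offending modes displace the boundary by a function of the foliation parameter alone, and they also obstruct ellipticity of the fixed-$E$ condition. We find that the mean curvature of the leaves lifts these modes on the wedge. This resembles Witten's observation that a definite extrinsic curvature improves the Dirichlet problem [8], although the faces of the static wedge have $K_{ij}=0$. Bousso, Kaya, Lin and Shahbazi-Moghaddam [11] instead define states by conformal data, and leave ellipticity in the presence of joints as an expectation.

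Our two heat equations are linear versions of known ones: Bartnik's quasi-spherical equation [12] and the polar slicing equation of Bardeen and Piran [13]. We use the master equations of Kodama and Ishibashi [14] and their method of completing the square [15]. Scalar-type stability of AdS-Schwarzschild in $D\ge5$ is listed as unresolved in the reviews [16] and was checked numerically in [17]. We know of no earlier analytic proof. In $D=4$, a nonlinear counterpart is the AdS Penrose inequality announced in [18]. Canonical energy as a stability criterion is due to Hollands and Wald [19].

### 1.2 Gluing wedges

The last two terms in (1.2) are the action of oscillators that travel from $\varphi_-$ to $\varphi_+$ in Euclidean time $\beta/2$. This action is positive, so the gluing rule of [2] extends to

$$\Psi_{\tau_1+\tau_2}(E;\varphi_+,\varphi_-)\approx e^{-S/2}\max_{\varphi}\,\Psi_{\tau_2}(E;\varphi_+,\varphi)\,\Psi_{\tau_1}(E;\varphi,\varphi_-).\tag{1.4}$$

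When $\varphi_\pm=0$ the maximum is at $\varphi=0$. At Gaussian order, this justifies inserting only the symmetric states of [2] on the shared slice.

#### Outline

Section 2 states the boundary value problem. Section 3 solves it around the static wedge and derives (1.2). Section 4 derives (1.3) and applies it to BTZ.

## 2 Slice data and corner conditions

Set $D=n+2$ and the AdS radius to one. Following [2], foliate $\Sigma$ by spheres,

$$h_{ij}dx^idx^j=N^2d\rho^2+\sigma_{AB}(d\chi^A+N^Ad\rho)(d\chi^B+N^Bd\rho).\tag{2.1}$$

A leaf has an expansion $q$ normal to $\Sigma$ and a mean curvature $H$ within $\Sigma$:

$$q=\frac{\sigma^{ij}K_{ij}}{8\pi G},\qquad H=\frac1N\big(\partial_\rho\log\sqrt\sigma-D_AN^A\big).\tag{2.2}$$

The boundary condition leaves $N$ free:

$$q=0,\qquad \sigma_{AB}\text{ and }N^A\text{ prescribed}.\tag{2.3}$$

We consider real data close to those of a black hole. They are smooth on each face $\Sigma_\pm=\{\pm\rho\ge0\}$ and are unperturbed near infinity. At $\rho=0$ we require that $\sigma_{AB}$ is continuous and that $H=0$. The last condition does not involve $N$. It means that the foliation is chosen to contain the minimal surface of the slice. Since $q=0$, this surface is extremal, and it is where the corner sits.

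We define $E$ as the energy of the black hole whose horizon has the area of this leaf. A relabeling of the angles then makes $\sqrt\sigma$ at $\rho=0$ equal to its black hole value pointwise.

The wedge has $0\le\tau\le\beta/2$, with $\Sigma_-$ at $\tau=0$. Its radial coordinate $s\ge0$ equals $|\rho|$ on the faces. We call a perturbation *admissible* if it preserves the conformal boundary metric and if, as $s\to0$,

$$\delta g_{\mu\nu}=O(1),\qquad D_k\delta h_{ij},\ \delta K_{ij}=O(s^{\epsilon-1}),\qquad \delta H,\ \delta q=O(s^\epsilon)\tag{2.4}$$

for some $\epsilon>0$. These bounds refer to orthonormal components and to all slices of constant $\tau$. They are also required after applying $s\partial_s$, $\partial_\tau$ or angular derivatives. They say that the corner remains extremal and has a single induced metric. Gauge transformations are diffeomorphisms that act trivially on $\Sigma$ and on the conformal boundary.

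The action is the Einstein action with Gibbons-Hawking-York terms, counterterms, and Hayward terms at the joints [20]. Along a family of solutions with fixed conformal boundary,

$$\delta I=\int_\Sigma P^{ij}\delta h_{ij}-\frac1{8\pi G}\oint_{\rho=0}(\pi-\psi)\,\delta\sqrt\sigma,\qquad P^{ij}=\frac{\sqrt h}{16\pi G}(K^{ij}-Kh^{ij}),\tag{2.5}$$

where $\psi$ is the opening angle and the normal points outward. The corner term vanishes at fixed $E$. The static wedge has $P^{ij}=0$ on its faces, so its second-order action is determined by the linearized solution:

$$I^{(2)}=\frac12\int_\Sigma\delta P^{ij}\,\delta h_{ij}.\tag{2.6}$$

## 3 Fixed-$E$ states

The background metric is $ds^2+f\,d\tau^2+r^2\hat\sigma_{AB}d\chi^Ad\chi^B$, with $\hat\sigma$ the unit sphere and

$$f=1+r^2-k\zeta,\qquad\zeta=(r_+/r)^{n-1},\qquad k=1+r_+^2,\qquad E=\frac{n|S^n|\,kr_+^{n-1}}{16\pi G}.\tag{3.1}$$

A prime is $\partial_s$, so $r'=\sqrt f$. A dot is $\partial_\tau$ and a subscript $r$ is $\partial_r$. We use two further radial coordinates,

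$$dx=\frac{dr}f,\qquad dz=\frac{dr}{nrf}.$$

Both vanish at infinity. Near the corner $s\propto e^{\kappa x}\propto e^{nr_+\kappa z}$, where $\kappa$ is the surface gravity.

We expand in unit-normalized spherical harmonics and set $\lambda=\ell(\ell+n-1)$, $\mu=\lambda-n$, and

$$B=r^{n-1}\big[\mu+\tfrac12n(n+1)k\zeta\big]=r^{n-1}\big[\lambda+nr^2(r'/r)'\big].\tag{3.2}$$

Until section 3.6 we take $\ell\ge2$, so $\mu>0$.

### 3.1 Master fields

Kodama and Ishibashi [14] showed that the linearized Einstein equations, modulo diffeomorphisms, are equivalent to one equation per harmonic on the $(\tau,s)$ plane. After rescaling, their equations (5.3), (5.11) and (3.11) take the form

$$\nabla\cdot(w\nabla\Phi)=wU\Phi,\tag{3.3}$$

with the following coefficients.

| sector | field | $w$ | $U$ |
|---|---|---|---|
| tensor | $\Phi$ | $r^n/2$ | $\lambda/r^2$ |
| vector | $\Pi$ | $1/(\mu r^n)$ | $\mu/r^2$ |
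| scalar | $Q$ | $\dfrac{2nr^2B_r}{\lambda B^2}$ | $\dfrac\lambda{nr^2}\Big(\dfrac{2rB_r}B-n+2\Big)$ |

A tensor perturbation is $\delta g_{AB}=r^2\Phi Y_{AB}$. A vector perturbation is

$$\delta g=2r^2\big(C\,Y_Ad\chi^A+e\,D_{(A}Y_{B)}d\chi^Ad\chi^B\big),$$

where $C$ is a one-form on the $(\tau,s)$ plane. Its invariant $\mathcal A=C-de$ satisfies

$$\dot\Pi=\mu r^nr'\mathcal A_s,\qquad r'\Pi'=-\mu r^n\mathcal A_\tau,\qquad r'\Pi=r^{n+2}(\dot{\mathcal A}_s-\mathcal A_\tau').\tag{3.4}$$

A scalar perturbation of a slice has the form

$$\delta h=2uY\,ds^2+2b\,ds\,dY+2r^2(vY\hat\sigma_{AB}+e\,D_AD_BY)\,d\chi^Ad\chi^B.\tag{3.5}$$

The usual reconstruction of the metric contains two derivatives of $Q$ and is singular at the corner. We use instead

$$\begin{gathered}v=\frac QB,\qquad e=\frac n\lambda v,\qquad u=-\frac{rB_r}Bv,\qquad b=-\frac12wr'Q,\\ \delta g_{\tau s}=\frac12wr'\dot QY,\qquad\delta g_{\tau\tau}=f(2u-wr'Q')Y,\qquad\delta g_{\tau A}=0.\end{gathered}\tag{3.6}$$

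To compare with [14], note that (3.6) gives $X_a=nr^2\partial_aQ/(\lambda B)$ in their notation. Their invariant $F$ is then $(Q+\partial_zQ/\lambda)/B$. Their $F_{ab}$ has trace $-2(n-2)F$ by (3.3), and its traceless part is that of $\frac{2nr}{\lambda B}\nabla_a\nabla_b(rQ)$. This is their reconstruction (3.14) with $\tilde\Omega=2nrQ/\lambda$.

In Fefferman-Graham gauge, the orthonormal components of an admissible perturbation are $O(r^{-n-1})$. The tensor field therefore decays at this rate. By (3.4), and by (3.11)–(3.12) below, $\Pi$, $Q$, $r^3\Pi_r$ and $r^3Q_r$ are bounded.

Near infinity, the vector and scalar operators reduce to the Laplacians on $\mathbb R^{n+1}\times\mathbb R$ and $\mathbb R^{n-1}\times\mathbb R$, with $1/r$ the distance from the axis. These falloffs are regularity on the axis. In all three sectors they are the natural boundary conditions of the operator $\omega^2$ defined by

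$$\langle\Phi,\Phi\rangle=\frac1{16\pi G}\int dx\,w\Phi^2,\qquad\langle\Phi,\omega^2\Phi\rangle=\frac1{16\pi G}\int dr\,w\big(f\Phi_r^2+U\Phi^2\big).\tag{3.7}$$

Conversely, fields with these falloffs leave the conformal boundary metric unchanged. Equation (3.3) is $\ddot\Phi=\omega^2\Phi$.

### 3.2 Positivity

The form (3.7) is manifestly positive for tensors and vectors. The scalar potential, however, can be negative when $D\ge5$.

Let $y=\mu r^{n-1}/B$, so that $0<y<1$ and $rB_r/B=(n-1)y$. For any function $\gamma(r)$,

$$w\big(fQ_r^2+UQ^2\big)+\partial_r\Big(\frac{\lambda\gamma w}{nr}Q^2\Big)=wf\Big(Q_r+\frac{\lambda\gamma Q}{nrf}\Big)^2+\frac{\lambda w}{nr^2}\mathcal R\,Q^2,\tag{3.8}$$

where

$$\mathcal R=1+(n-1)(1-\gamma)(2y-1)+r\gamma_r-\frac{\lambda\gamma^2}{nf}.$$

Write $y_+=y(r_+)$ and choose

$$\gamma=1-\frac{y_+}y=(1-y_+)(1-\zeta).\tag{3.9}$$

The total derivative in (3.8) integrates to zero, because $\gamma$ vanishes at the horizon and $w/r=O(r^{1-n})$ at infinity. Since $r\gamma_r=(n-1)(1-\gamma-y_+)$, the first three terms of $\mathcal R$ add up to the constant $1+(n-1)y_+$.

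For the last term we use $f\ge k(1-\zeta)$ and

$$\frac\lambda{nk}\le1+\frac\mu{nk}=1+\frac{(n+1)y_+}{2(1-y_+)}.$$

These give

$$\frac{\lambda\gamma^2}{nf}\le(1-y_+)^2+\frac{n+1}2y_+(1-y_+)\le1+\frac{n-1}2y_+.$$

Therefore

$$\mathcal R\ge\frac{n-1}2y_+>0.\tag{3.10}$$

The scalar form is strictly positive for all $n\ge2$, $\ell\ge2$ and $r_+>0$. In Lorentzian signature, this excludes growing modes of finite energy.

### 3.3 Boundary condition

The data (2.3) fix the tensor field $\Phi$ on each face. They also fix $\mathcal A_s$, and hence $\dot\Pi$. In both sectors $q$ vanishes identically.

In the scalar sector the data are $b$, $v$ and $e$. A diffeomorphism $\xi Y\partial_s+\eta D^AY\partial_A$ acts by

$$\Delta(u,b,v,e)=\big(\xi',\ \xi+r^2\eta',\ r'\xi/r,\ \eta\big).$$

The coefficient of $Y$ in the perturbed mean curvature is

$$\delta H=nv'-\frac{nr'}ru+\frac\lambda{r^2}(b-r^2e').$$

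By (3.2), it changes by $B\xi/r^{n+1}$. A displacement in $\tau$ does not change $\delta h$ at all. We therefore have two invariants,

$$V=v-\frac{r'}r(b-r^2e'),\qquad Q=Bv-r^nr'\delta H.\tag{3.11}$$

The first is determined by the data. The second is a higher-dimensional version of Moncrief's variable [21]. It equals the master field, because (3.6) has $\delta H=0$. Evaluating $V$ on (3.6) gives

$$(\partial_z+\lambda)Q=\lambda BV.\tag{3.12}$$

This is a heat equation on the sphere, with $z$ as time. Its homogeneous solution diverges at the corner. The only admissible solution is

$$Q_\pm(z)=\int_{-\infty}^zd\tilde z\ \lambda e^{-\lambda(z-\tilde z)}\,(BV_\pm)(\tilde z).\tag{3.13}$$

It is smooth in $s$ on each face, and both $Q_\pm$ tend to $B(r_+)v(0)$ at the corner.

It remains to impose $q=0$. Add to (3.6) the diffeomorphism $TY\partial_\tau$, which moves the face. The shift of the $\tau$ foliation becomes

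$$\mathcal N_s=\big(\tfrac12wr'\dot Q+fT'\big)Y,\qquad\mathcal N_A=fT\,\partial_AY.$$

With the normal along $\partial_\tau$, we have $K_{ij}=(\delta\dot h_{ij}-2D_{(i}\mathcal N_{j)})/2r'$. Since $\delta\sigma_{AB}$ in (3.6) is traceless,

$$\sigma^{ij}K_{ij}=\frac{r'}{r^2}\Big[(\lambda-\partial_z)T-\frac n2rw\dot Q\Big]Y.\tag{3.14}$$

So $q=0$ is the adjoint heat equation. The face is anchored at the conformal boundary, which has no conformal Killing vectors with $\ell\ge2$. Hence $T=0$ at $z=0$, and

$$T(z)=\frac n2\int_z^0d\tilde z\ e^{-\lambda(\tilde z-z)}\,(rw\dot Q)(\tilde z).\tag{3.15}$$

Using $q=0$ and (3.2), the mixed component is

$$K_{sA}=-\frac{BT}{nr^n}\,\partial_AY.\tag{3.16}$$

Both heat equations run in their stable direction, one outward from the horizon and the other inward from infinity. The term $\partial_zT$ in (3.14) comes from the mean curvature of the leaves. The flat-space test of ellipticity drops this term, which is why it finds arbitrary displacements $T(\rho)$.

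### 3.4 Existence and uniqueness

Consider the functional

$$\frac12\int_0^{\beta/2}d\tau\,\big(\langle\dot\Phi,\dot\Phi\rangle+\langle\Phi,\omega^2\Phi\rangle\big).\tag{3.17}$$

By section 3.2, it is the square of a Hilbert norm. In the scalar and tensor sectors the two boundary values agree at the corner, so linear interpolation in $\tau$ gives a field of finite norm. Minimizing with these boundary values produces a solution of (3.3). In the vector sector we minimize with the linear boundary term that imposes the Neumann data. That term is bounded, since $\dot\Pi_\pm$ decays exponentially as $x\to-\infty$ and vanishes near infinity.

Near the corner, (3.3) is Laplace's equation on the $(x,\tau)$ strip, up to coefficients of order $e^{2\kappa x}$. Expand in a Fourier series in $\tau$. Finite norm excludes the growing exponentials and the term linear in $x$. Hence

$$\Phi=\text{const}+O(s^\epsilon),\qquad\epsilon<\min\Big(1,\frac{2\pi}{\beta\kappa}\Big).\tag{3.18}$$

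If also $\epsilon<\lambda/(nr_+\kappa)$, then (3.15) gives $T=O(s^\epsilon)$.

The tensor perturbation and (3.6) now satisfy (2.4), because each derivative of $Q$ in (3.6) comes with a factor $r'=O(s)$. For vectors, take $e=0$ near infinity. Near the corner take $C_s=0$ and $C_\tau=-\int_0^sds\,r'\Pi/r^{n+2}$. Then $de=C-\mathcal A$ gives $e=\text{const}+O(s^\epsilon)$.

The resulting metric has the prescribed invariants on each face, so a tangential diffeomorphism $(\xi,\eta)$ restores the prescribed data. We must check that it does not move the corner. After the transformation, $\delta H=B\xi/r^{n+1}$ and $u$ is bounded. The data have $\delta H=0$ at $s=0$, so $\xi(0)=0$. Continuity of $\sigma_{AB}$ makes $\eta(0)$ the same on both faces. Extending $\xi$, $\eta$ and $T$ linearly in $\tau$ gives an admissible solution.

For uniqueness, suppose that the data vanish. By (2.4) and (3.11), $Q$ is bounded, so (3.12) forces $Q=0$ on the faces. In every sector $\Phi\dot\Phi$ then vanishes on the faces. The flux $w\Phi\partial_x\Phi$ vanishes at the corner and at infinity. Integrating (3.3) against $\Phi$ shows that (3.17) is zero, so $\Phi=0$.

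The perturbation is thus a diffeomorphism. The vanishing data give $\xi=\eta=0$ on $\Sigma$, and (3.15) gives $T=0$. It is a gauge transformation.

Finally, high harmonics are not amplified exponentially. The kernel in (3.13) is positive, has unit integral, and commutes with $\partial_z$. For data supported in a fixed range of $s$, this gives

$$|Q_\pm|\le c_0\mu\|V\|_{C^1},\qquad|\partial_zQ_\pm|+|Q_+-Q_-|\le c_0\mu\min(s,1)\|V\|_{C^1},$$

with $c_0$ independent of $\ell$. Also $w\le2n^2r^{2-n}/\mu^2$. Linear interpolation therefore bounds (3.17) by a constant times $\lambda\|V\|_{C^1}^2$. In the other two sectors $\ell$ enters only through powers of $\lambda$ and $\mu$, and the bounds are again polynomial. The sum over harmonics converges in the norm (3.17) for all smooth data.

### 3.5 Wavefunction

We now evaluate (2.6). On one face, write $\mathcal P=\int\sqrt h\,\pi^{ij}\delta h_{ij}$ with $\pi^{ij}=K^{ij}-Kh^{ij}$.

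For tensors, $K_{AB}=r^2\dot\Phi Y_{AB}/2r'$, so $\mathcal P=\int dx\,w\Phi\dot\Phi$.

For vectors, (3.4) gives $K_{sA}=\Pi Y_A/2r^n$ and $K_{AB}=\Pi'D_{(A}Y_{B)}/\mu r^{n-2}$. The squared norm of $D_{(A}Y_{B)}$ is $\mu/2$, so

$$\mathcal P=\int ds\,(\Pi C_s+\Pi'e)=\int dx\,w\Pi\dot\Pi-\Pi e\big|_{s=0}.$$

The corner terms cancel between the two faces.

For scalars, $q=0$ means $\pi^{ss}=0$. By the momentum constraint, we may remove $b$ and $e$ with a diffeomorphism, which replaces $v$ by $V$. The surface term is proportional to $BTe$ and vanishes at both ends. The radial momentum constraint and (3.16) give $\pi^A{}_A=\lambda BTY/(nr^{n+1}r')$. Therefore

$$\mathcal P=2\int dz\,\lambda BVT=2\int dz\,T(\partial_z+\lambda)Q=2\big[TQ\big]+\int dx\,wQ\dot Q.\tag{3.19}$$

The last step uses (3.14). The bracket vanishes because $T$ vanishes at both ends.

In all sectors we have found

$$I^{(2)}=\frac12\langle\Phi,\dot\Phi\rangle\Big|_0^{\beta/2},\tag{3.20}$$

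which is the positive quantity (3.17). Define

$$\varphi_\pm=\Phi_\pm\ \ \text{(tensor)},\qquad\varphi_\pm=Q_\pm\ \ \text{(scalar)},\qquad\varphi_\pm=\omega^{-1}\big(\mu r^nr'\mathcal A_s\big)_\pm\ \ \text{(vector)}.\tag{3.21}$$

In the spectral representation of $\omega$, the solution is

$$\Phi=\Phi_1\cosh\omega(\tau-\tfrac\beta4)+\Phi_2\sinh\omega(\tau-\tfrac\beta4).$$

Each frequency contributes $\omega(\Phi_1^2+\Phi_2^2)\sinh\frac{\beta\omega}4\cosh\frac{\beta\omega}4$ to (3.20). For tensors and scalars, $\varphi_e=\Phi_1\cosh\frac{\beta\omega}4$ and $\varphi_o=\Phi_2\sinh\frac{\beta\omega}4$. For vectors, $\Phi_1$ and $\Phi_2$ are exchanged. Adding the background action $-S/2+\beta E/2$ of [2] gives (1.2).

If the corner is deformed, $\varphi_e$ tends to a constant as $x\to-\infty$ and is not square integrable. Equation (1.2) requires only that $\omega\varphi_e$ be square integrable, which holds by (3.7).

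### 3.6 Low multipoles

For $\ell=0$, Birkhoff's theorem applies. The area of the extremal corner fixes the mass, and $q=0$ places the faces at constant $\tau$. The data only relabel $\rho$, so they do not contribute to $I^{(2)}$.

Scalar solutions with $\ell=1$ are locally diffeomorphisms [14], but these can act at infinity. Here $B$ is constant and $w=0$. We set $e=0$, so that $\Delta v=r'\xi/r-\eta$. Then $Q=-B\eta$ obeys (3.12), and the data fix the asymptotic value $\eta_\infty$ on each face.

On the conformal boundary the diffeomorphism must be a conformal Killing vector. This requires $T_\infty=-\dot\eta_\infty$ and $\ddot\eta_\infty=\eta_\infty$, which has a unique solution with given endpoints. Equation (3.14) gives $T=T_\infty e^{nz}$. Only the bracket in (3.19) survives, and

$$I^{(2)}=\frac B{16\pi G}\,\eta_\infty\dot\eta_\infty\Big|_0^{\beta/2}=\frac E2\,\mathbf d\cdot\dot{\mathbf d}\,\Big|_0^{\beta/2},\tag{3.22}$$

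where $\eta_\infty Y=\mathbf d\cdot\hat{\mathbf x}$ on the unit sphere. This is the center of mass of the black hole oscillating in AdS. It enters (1.2) with $\omega=1$ and $\varphi=\sqrt E\,\mathbf d$.

For $\ell=1$ vectors, $Y^A$ is a Killing vector. The field $\Pi$ defined by the last equation in (3.4) is constant [14]. Stokes' theorem determines it from the net twist between the faces:

$$\alpha=\int ds\,(C_s^+-C_s^-)=\frac{\beta\,\Pi}{2(n+1)r_+^{n+1}}.$$

For a twist by an angle $\theta$ in one plane, $\alpha^2=2|S^n|\theta^2/(n+1)$. Hence

$$I^{(2)}=\frac{\Pi\alpha}{32\pi G}=\frac{\mathcal I\theta^2}\beta,\qquad\mathcal I=\frac{|S^n|r_+^{n+1}}{8\pi G}.\tag{3.23}$$

This enters (1.2) with $\omega\to0$ and $\varphi_o=\sqrt{\mathcal I}\,\theta/2$.

As a check, the Fourier transform in $\theta$ is $e^{-\beta J^2/4\mathcal I}$. Slow rotation at fixed area raises the energy by $J^2/2\mathcal I$, so this reproduces the $J$ dependence of (1.1) at quadratic order.

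## 4 Fixed-$(E,J)$ states

### 4.1 Boundary conditions and action

Now take a nonextremal black hole with real $J_I$, in coordinates that corotate with the horizon. We impose (2.3) on $\Sigma$. We also allow a twist between the two ends of the asymptotic boundary, and Legendre transform so that $J_I$ is fixed. On axisymmetric data the twist can be moved to the corner, where the Legendre term becomes the rotational corner term of [2]. The background action is therefore $\tilde I=-S/2+\beta E/2$.

Let $p^{ij}$ be the Lorentzian momentum, so that $P^{ij}=\mp ip^{ij}$ on $\Sigma_\pm$. It is real on the background. Denote the data by $\mathsf d=(\sigma_{AB},N^A)$ and their conjugate momenta by $\mathsf p$. The momentum conjugate to $N$ is proportional to $q$ and vanishes. At fixed $E$ and $J_I$, equation (2.5) becomes

$$\delta\tilde I=-i\int\mathsf p\cdot\delta\mathsf d\ \Big|_0^{\beta/2}.\tag{4.1}$$

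For real data the background momentum contributes only a phase to $e^{-\tilde I}$. Thus

$$\mathrm{Re}\,\tilde I^{(2)}=\frac12\,\mathrm{Im}\int\delta\mathsf p\cdot\delta\mathsf d\ \Big|_0^{\beta/2}.\tag{4.2}$$

### 4.2 Wavefunction

An admissible solution defines complex data $X(\tau)=(\delta h,\delta p)$ that satisfy the linearized constraints. The symplectic form and the canonical energy [19] are

$$\mathcal W(X_1,X_2)=\int\big(\delta_1p^{ij}\delta_2h_{ij}-\delta_2p^{ij}\delta_1h_{ij}\big),\qquad\mathcal E(X)=\frac12\mathcal W(X,LX).\tag{4.3}$$

Here $L$ is the real operator that generates linearized Lorentzian evolution along the horizon Killing field. In this normalization, $\mathcal E$ is the second-order change in $E-\Omega^IJ_I-\kappa A/8\pi G$, with $E$ the total energy, $A$ the corner area, and $\Omega^I,\kappa$ fixed at their background values.

The Euclidean evolution equation is

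$$i\dot X=LX+\mathcal G,$$

where $\mathcal G$ is generated by the perturbed lapse and shift. Since $\bar X$ satisfies the constraints, $\mathcal W(\bar X,\mathcal G)$ is a Regge-Teitelboim surface term [22].

This surface term vanishes. At infinity, $\mathcal G$ is a rigid rotation, and its contribution is proportional to $\overline{\delta J_I}=0$. At the corner, the perturbed lapse and shift are $O(s)$, while $D\delta h$ and $\delta p$ are $O(s^{\epsilon-1})$. The only term that could survive is the radial derivative of the perturbed lapse times $\overline{\delta\sqrt\sigma}$, and the area element is fixed there.

It follows that

$$\frac d{d\tau}\mathcal W(\bar X,X)=2i\,\mathrm{Im}\,\mathcal W(\bar X,\dot X)=-4i\big(\mathcal E(\mathrm{Re}\,X)+\mathcal E(\mathrm{Im}\,X)\big).\tag{4.4}$$

On the faces $\delta q=0$ and $\delta\mathsf d$ is real, so

$$\mathcal W(\bar X,X)=-2i\,\mathrm{Im}\int\delta\mathsf p\cdot\delta\mathsf d.$$

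Integrating (4.4) and using (4.2) gives (1.3).

Call the black hole *stable* if $\mathcal E\ge0$ on real admissible data with fixed corner area element and $\delta J_I=0$, with equality only for diffeomorphisms. For a stable black hole, (1.3) is at most (1.1). If the data vanish, the integral of (4.4) vanishes, and so $X$ is a diffeomorphism. Stability is a real restriction, since superradiant AdS black holes have perturbations of negative canonical energy [23].

The rotating boundary condition in [2] fixes the momentum density $j_A\propto K_{sA}$ in place of $N^A$. One member of each canonical pair is still fixed. Hence $\mathcal W(\bar X,X)$ vanishes on the faces for any zero mode, and the same conclusion follows.

At $J_I=0$, section 3 gives this conclusion with no stability assumption. Setting $\delta\sigma_{AB}=\delta j_A=\delta q=0$ gives $\Phi=0$ for tensors and $\Pi=0$ for vectors on the faces. For scalars, (3.16) gives $T=0$. Then (3.14) gives $\dot Q=0$, or $\dot\eta_\infty=0$ when $\ell=1$. Positivity of (3.20) and (3.22) forces all these fields to vanish. Only diffeomorphisms tangent to $\Sigma$ remain, so the boundary-moving modes of [9] are absent.

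### 4.3 Example: Rotating BTZ

In three dimensions,

$$f=\frac{(r^2-r_+^2)(r^2-r_-^2)}{r^2},\qquad c=r_+r_-,\qquad\Omega=\frac{r_-}{r_+}.$$

Parametrize each leaf proportionally to arc length and relabel $\rho$, so that $\sigma_{\phi\phi}=r^2$. The remaining datum is the shift. Its axisymmetric part is a twist, which contributes only a phase. The rest is encoded in $\vartheta=-(r/r')\partial_\phi N^\phi$, which is bounded at the corner because $H=0$ there.

Use an orthonormal frame $(n,\hat\phi)$ on the face, and let $D$ be the derivative along the leaf. With $q=0$, the Lorentzian constraints are

$$\begin{gathered}\partial_nH+H^2+N^{-1}D^2N=1-K_{n\hat\phi}^2,\qquad HK_{nn}=-N^{-2}D(N^2K_{n\hat\phi}),\\ \partial_nK_{n\hat\phi}+2HK_{n\hat\phi}=N^{-1}D(NK_{nn}).\end{gathered}\tag{4.5}$$

Write $H=(1-\nu)r'/r$ and $K_{n\hat\phi}=(c+j)/r^2$. Then (2.2) gives $N=1+\nu+\vartheta$. For a mode $e^{im\phi}$ with $m\ne0$, eliminating $K_{nn}$ leaves

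$$\frac1f\partial_z(f\nu)=-m^2\nu+\frac{2cj}{r^2}-B\vartheta,\qquad\partial_zj=m^2(j+2c\nu)+2c(m^2-f)\vartheta,\tag{4.6}$$

where $\partial_z=rf\partial_r$ and $B=m^2+r_+^2+r_-^2-2c^2/r^2$.

As $z\to-\infty$, the matrix of this system for $(\nu,j)$ has negative determinant. Bounded solutions therefore exist, and they differ by multiples of a single homogeneous solution. In the variables $(f\nu,j)$ the system is regular at infinity. We define

$$a_m=\frac{(f\nu+j)_\infty}{\sqrt{m^2+(r_++r_-)^2}},\qquad\tilde a_m=\frac{(f\nu-j)_\infty}{\sqrt{m^2+(r_+-r_-)^2}}.\tag{4.7}$$

When $\vartheta=0$, differentiating and using (4.6) shows that

$$f\big[B\nu j+c(m^2-f)\nu^2-cj^2/r^2\big]$$

is constant. For a bounded solution it vanishes at the corner, and at infinity it is a positive multiple of $a_m^2-\tilde a_m^2$. The homogeneous solution thus has $\tilde a_m=\pm a_m\ne0$. At $c=0$ it has $\nu=0$, so by continuity the sign is always negative. Consequently

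$$\varphi_m=a_m+\tilde a_m\tag{4.8}$$

is a linear functional of the data alone, while $a_m-\tilde a_m$ is free.

The quantities $2(f\nu\pm j)_\infty$ are the perturbations of the two chiral stress tensors, normalized to equal $p^2=(r_+\pm r_-)^2$ on the background. The sum and difference of their averages around the circle are $16GE$ and $16GJ$. A Brown-Henneaux transformation $F=\phi+\varepsilon$ sends $p^2$ to $p^2(\partial_\phi F)^2-2\{F,\phi\}$ and preserves the horizon length [24]. The first-order change is $2im(m^2+p^2)\varepsilon_m$, and the average changes by $\sum m^2(m^2+p^2)|\varepsilon_m|^2$. Hence

$$\mathcal E=\frac1{16G}\sum_{m\ne0}\big[(1-\Omega)|a_m|^2+(1+\Omega)|\tilde a_m|^2\big].\tag{4.9}$$

For complex $X$, the same expression equals $\mathcal E(\mathrm{Re}\,X)+\mathcal E(\mathrm{Im}\,X)$.

In the corotating frame, $a_m\propto e^{-m(1-\Omega)\tau}$ and $\tilde a_m\propto e^{m(1+\Omega)\tau}$. Matching the values $\varphi_m^\pm$ on the two faces is a linear system with determinant proportional to $\sinh(m\beta/2)$. It has a unique solution, which fixes the free constant on each face.

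In three dimensions, a solution of the linearized constraints with $m\ne0$ is a displacement of the face within BTZ. The displacement vanishes at the corner, since the corner is the closed geodesic parametrized by arc length. Interpolating between the two displacements, with the asymptotics just found, gives a solution on the wedge.

The integral of (4.9) over $\tau$ is

$$\frac1{32G}\sum_{m\ne0}\frac{|\tilde a_m|^2-|a_m|^2}m\,\Big|_0^{\beta/2}.$$

Expressing this through $\varphi_m^\pm$ gives

$$\log|\Psi_{\beta/2}|\approx\frac S2-\frac{\beta E}2-\frac1{16G}\sum_{m>0}\frac{\big(|\varphi_m^+|^2+|\varphi_m^-|^2\big)\cosh\frac{m\beta}2-2\,\mathrm{Re}\big(\bar\varphi_m^+\varphi_m^-\big)\cosh\frac{m\Omega\beta}2}{m\sinh\frac{m\beta}2}.\tag{4.10}$$

The quadratic form is positive definite precisely when $|\Omega|<1$. This holds for every nonextremal BTZ black hole.

## References

1. J. Maldacena, hep-th/0106112.
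2. W. Z. Chua and T. Hartman, "Black hole wavefunctions and microcanonical states," arXiv:2309.05041.
3. D. Harlow and D. Jafferis, arXiv:1804.01081; Z. Yang, arXiv:1809.08647.
4. W. Z. Chua and Y. Jiang, arXiv:2309.05126.
5. J. Kastikainen and A. Svesko, arXiv:2312.06765 and arXiv:2312.13357.
6. X. Dong, D. Harlow and D. Marolf, arXiv:1811.05382; X. Dong and D. Marolf, arXiv:1910.06329.
7. A. O. Barvinsky, V. P. Frolov and A. I. Zelnikov, gr-qc/9404036.
8. M. T. Anderson, Geom. Topol. 12 (2008) 2009; E. Witten, arXiv:1805.11559.
9. P. Draper, M. Karydas and H. Zhang, arXiv:2509.16190.
10. J. D. Brown and J. W. York, Phys. Rev. D 47 (1993) 1420.
11. R. Bousso, S. Kaya, G. Lin and A. Shahbazi-Moghaddam, arXiv:2609.10684.
12. R. Bartnik, J. Diff. Geom. 37 (1993) 31.
13. J. M. Bardeen and T. Piran, Phys. Rept. 96 (1983) 205.
14. H. Kodama and A. Ishibashi, hep-th/0305147.
15. A. Ishibashi and H. Kodama, hep-th/0305185.
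16. H. Kodama, hep-th/0403030; A. Ishibashi and H. Kodama, arXiv:1103.6148.
17. R. A. Konoplya and A. Zhidenko, arXiv:0809.2048.
18. OpenAI, "The nonmaximal anti-de Sitter Penrose Inequality and original-data rigidity," preprint (2026), github.com/openai/math.
19. S. Hollands and R. M. Wald, arXiv:1201.0463.
20. G. Hayward, Phys. Rev. D 47 (1993) 3275.
21. V. Moncrief, Ann. Phys. 88 (1974) 323.
22. T. Regge and C. Teitelboim, Ann. Phys. 88 (1974) 286.
23. S. R. Green, S. Hollands, A. Ishibashi and R. M. Wald, arXiv:1512.02644.
24. J. D. Brown and M. Henneaux, Commun. Math. Phys. 104 (1986) 207; M. Bañados, hep-th/9901148.
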